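\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The diameter of associahedra up to symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flip-graph of a convex polygon with $n>12$ vertices has diameter $2n-10$. The standard pairs of triangulations at this distance almost coincide once one of them is rotated or reflected. It is shown here that symmetries cannot, in the worst case, save more than a constant number of flips: the flip-graph of unlabelled triangulations has diameter $2n-O(1)$. A triangulation is constructed that lies at distance $2n-O(1)$ from all the zigzags at once. The proof is elementary, and it also gives the eccentricity, up to an additive constant, of every triangulation in an exponentially large family.
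\end{abstract}

\section{Introduction}

The graph of the $d$-dimensional associahedron has one vertex for each triangulation of a convex polygon with $n=d+3$ vertices, and one edge for each flip. Daniel Sleator, Robert Tarjan, and William Thurston bounded its diameter by $2n-10$ for $n>12$, and used hyperbolic volumes to show that this value is reached for large $n$ \cite{STT}. A second proof for large $n$, based on flows, was outlined by Claire Mathieu and William Thurston \cite{MT}. Patrick Dehornoy obtained the lower bound $2n-O(\sqrt n)$ combinatorially \cite{Deh}, and Lionel Pournin then settled every remaining case \cite{Pou14}:

\begin{theorem}\label{T.known}
When $n>12$, the flip-graph of a convex polygon with $n$ vertices has diameter $2n-10$. Equivalently, the $d$-dimensional associahedron has diameter $2d-4$ when $d>9$.
\end{theorem}

More recently, Peter Doyle, Matthew Ellison, and Zili Wang proved the corresponding statement on the number of tetrahedra that fill a triangulated sphere, and found many more maximally distant pairs along the way \cite{DEW1}.

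In all these results, the vertices of the polygon are labelled, and the distances depend heavily on the labels. The pair in \cite{MT} consists of a zigzag and a rotated copy of it. The two triangulations in \cite{Pou14} are zigzags modified near their ends, and a bounded number of flips is enough to relate them after a symmetry of the polygon. Theorem \ref{T.known} therefore provides no lower bound when triangulations are considered up to rotations and reflections. Yet this is the natural setting if they are regarded as abstract graphs, as is customary for triangulations of the sphere \cite{BH,Fra}, or if the dual binary trees have no distinguished root. The modular flip-graphs studied in \cite{PP} do not cover this question either, as the vertices of their privileged boundary remain fixed. The diameter of the unlabelled flip-graph is determined in this article up to an additive constant.

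Some terminology is needed first. The vertices of the polygon are identified, in clockwise order, with the elements of $V=\mathbb{Z}/n\mathbb{Z}$. A \emph{triangulation} $T$ is a set of $n-3$ pairwise non-crossing diagonals, and a \emph{flip} replaces one of them by another diagonal so as to obtain a new triangulation. The least number of flips that transform $T$ into $T'$ is written $\delta(T,T')$. The number of diagonals of $T$ incident to a vertex $x$ is written $d_T(x)$, and $x$ is an \emph{ear} of $T$ if $d_T(x)=0$. For $t\in V$, the \emph{zigzag} $Z_t$ is the triangulation whose diagonals are the $\{x,y\}$ such that $x+y\in\{t,t+1\}$. The zigzags form a single orbit of the dihedral group of the polygon.

The quotient of the flip-graph by this group has diameter
$$
\Delta_n=\max_{T,T'}\,\min_{g}\,\delta(gT,T'),
$$
where $g$ ranges over the $2n$ symmetries of the polygon. Comparing a zigzag with a triangulation whose diagonals all share a vertex gives $\Delta_n\geq n-5$, and no substantially better lower bound seems to have been published. The main result is the following.

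\begin{theorem}\label{T.main}
There is a constant $C$ such that, for every $n>13$, some triangulation $W_n$ satisfies $\delta(Z_t,W_n)\geq 2n-C$ for all $t$. Moreover,
$$
2n-C\leq\Delta_n\leq 2n-12.
$$
\end{theorem}

Hence the value $2n-10$ does not survive the passage to the quotient, but only a constant is lost. The triangulation $W_n$ is explicit, and it belongs to the following family.

\begin{definition}
A triangulation $W$ is \emph{sparse} if it has exactly two ears, if $d_W(x)\leq3$ for every vertex $x$, and if no two vertices with $d_W(x)=3$ are joined by a side of the polygon or by a diagonal of $W$.
\end{definition}

There are exponentially many sparse triangulations. The second result is that each of them has eccentricity within a constant of the diameter. For comparison, the eccentricities computed in \cite{Pou19} concern the opposite extreme, where one vertex is incident to about half of the diagonals or more.

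\begin{theorem}\label{T.mean}
There is a constant $C'$ such that every sparse triangulation $W$ satisfies
$$
\frac1n\sum_{t\in V}\delta(Z_t,W)\geq 2n-C'.
$$
\end{theorem}

Two ingredients of the proofs are borrowed. A path in the flip-graph is regarded as a $3$-chain bounded by a sphere, as in \cite{STT}. Vertices are then merged one at a time, which extends the deletions of \cite{Pou14,Ram} to vertices that need not be consecutive; such maps on chains also appear in \cite{DEW2}. The new ingredient is that the next vertex to merge is provided by Euler's formula, applied to the link of the merged vertex. This is explained in Section \ref{S.collapse}. Sparse triangulations are described in Section \ref{S.family}, where $W_n$ is constructed. In Section \ref{S.bound}, their distance to a zigzag is bounded below in terms of the almost periodic points of a map of the circle. These points are counted in Section \ref{S.diam}, which yields Theorems \ref{T.main} and \ref{T.mean}. What remains open is discussed in Section \ref{S.disc}.

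\section{Flip distances and collapses}\label{S.collapse}

Two triangulations $T$ and $T'$ are fixed in this section. Gluing them along the sides of the polygon results in a sphere $\sigma$ with vertex set $V$ and $2n-4$ triangular \emph{faces}. A diagonal common to $T$ and $T'$ gives two distinct edges of $\sigma$. The \emph{degree} of a vertex $x$ is the number of faces that contain it, and its \emph{curvature} is $\kappa(x)=6-\deg(x)$. Thus,
$$
\deg(x)=d_T(x)+d_{T'}(x)+2\qquad\text{and}\qquad\sum_{x\in V}\kappa(x)=12.
$$
For $S\subset V$, the sum of the curvatures of the elements of $S$ is written $\kappa(S)$, and $N(S)$ stands for the set of the vertices outside $S$ that are adjacent in $\sigma$ to a vertex in $S$. The \emph{components} of $S$ are those of the subgraph of $\sigma$ induced by $S$.

\subsection{Collapsing a set of vertices}

All chains are integral simplicial chains of the simplex with vertex set $V$. The norm $\|M\|$ of a chain $M$ is the sum of the absolute values of its coefficients. Orient the triangles of $T$ clockwise and those of $T'$ counterclockwise. Their sum is a $2$-cycle, also denoted by $\sigma$. A flip changes the sum of the clockwise triangles of a triangulation by the boundary of one tetrahedron. Adding these tetrahedra along a shortest path provides a $3$-chain $M$ such that
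\begin{equation}\label{E.chain}
\partial M=\sigma\qquad\text{and}\qquad\|M\|\leq\delta(T,T').
\end{equation}

Fix such a chain, as well as a vertex $x_0$. Given a set $Y$ of vertices that contains $x_0$, consider the map that sends every element of $Y$ to $x_0$ and fixes all other vertices. It acts on chains, a simplex with a repeated vertex being equal to zero. This action commutes with $\partial$ and does not increase norms. Call $M_Y$ the image of $M$, and $f(Y)$ the number of faces of $\sigma$ that have no vertex in $Y$. For a vertex $x\notin Y$, further denote by
\begin{itemize}
\item $m_Y(x)$ the number of tetrahedra of $M_Y$, counted with multiplicity, that contain $x_0$ and $x$,
\item $u_Y(x)$ the number of faces of $\sigma$ that contain $x$ and have no vertex in $Y$.
\end{itemize}

\begin{definition}
The set $Y$ is \emph{blocked} if $Y\neq V$ and $m_Y(x)<u_Y(x)$ for all $x\notin Y$.
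\end{definition}

\begin{lemma}\label{L.collapse}
Let $X$ be a set of vertices that contains $x_0$. If no set that contains $X$ is blocked, then $\delta(T,T')\geq f(X)$.
\end{lemma}
\begin{proof}
Let $Y$ be a proper subset of $V$ that contains $X$. By assumption, some $x\notin Y$ satisfies $m_Y(x)\geq u_Y(x)$. The chain $M_{Y\cup\{x\}}$ is obtained from $M_Y$ by sending $x$ to $x_0$, which annihilates every tetrahedron containing both vertices. Hence,
$$
\|M_Y\|-\|M_{Y\cup\{x\}}\|\geq m_Y(x)\geq u_Y(x)=f(Y)-f(Y\cup\{x\}).
$$
Start from $Y=X$ and repeat this step until $Y=V$. As $M_V$ and $f(V)$ vanish, the sum of these inequalities is $\|M_X\|\geq f(X)$. The result follows from (\ref{E.chain}).
\end{proof}

\subsection{An inequality for blocked sets}

The next lemma is the central step of the article. It makes no assumption on $M$ other than $\partial M=\sigma$.

\begin{lemma}\label{L.euler}
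Assume that all the vertices of $\sigma$ have degree at most $7$. If $Y$ is blocked, then there is a union $S$ of components of $Y$ such that $x_0\in S$ and
$$
|N(S)|+\kappa\bigl(S\cup N(S)\bigr)\leq12.
$$
\end{lemma}
\begin{proof}
Write $M_Y=M'+x_0*\Lambda$, where $*$ denotes the cone and no simplex of $M'$ or of $\Lambda$ contains $x_0$. The vertices of the $2$-chain $\Lambda$ lie outside $Y$, and each $x\notin Y$ belongs to $m_Y(x)$ of its triangles, counted with multiplicity. Let $B$ be the sum of the oriented edges $[a,b]$, over the oriented faces $[y,a,b]$ of $\sigma$ whose only vertex in $Y$ is $y$. The terms of $\partial M_Y$ that contain $x_0$ sum to $-x_0*\partial\Lambda$. As $\partial M_Y$ is the image of $\sigma$, they also sum to $x_0*B$. Therefore,
\begin{equation}\label{E.cancel}
B+\partial\Lambda=0.
\end{equation}

A closed surface is now built from the following triangles: the faces of $\sigma$ with at least one vertex in $Y$, and the triangles of $\Lambda$, each repeated and oriented according to its coefficient. The sides that have an endpoint in $Y$ are glued as they are in $\sigma$. The remaining sides sum to $B+\partial\Lambda$. By (\ref{E.cancel}), they can be grouped in pairs with the same endpoints and opposite orientations. Gluing each pair results in a closed, possibly disconnected surface $\Sigma$.

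Every vertex of $\Sigma$ is a copy of an element of $V$. A vertex $y\in Y$ has a single copy, which lies in $\deg(y)$ triangles. A vertex $x\notin Y$ may have any number of copies. As $Y$ is blocked, the total number of triangles at these copies is
\begin{equation}\label{E.copies}
\deg(x)-u_Y(x)+m_Y(x)\leq\deg(x)-1\leq6.
\end{equation}

Let $\Sigma_0$ be the connected component of $\Sigma$ that contains $x_0$, and $S$ the set of the elements of $Y$ that lie in $\Sigma_0$. Then $S$ is a union of components of $Y$. In particular, $N(S)$ is disjoint from $Y$. Moreover, each element of $N(S)$ has a copy in $\Sigma_0$. Assign to every vertex of $\Sigma_0$ the weight $6-k$, where $k$ is the number of triangles at that vertex. By Euler's formula, these weights sum to $6\chi(\Sigma_0)$, which is at most $12$. A vertex $y\in S$ has weight $\kappa(y)$. By (\ref{E.copies}), a copy of a vertex $x\notin Y$ has weight at least $\kappa(x)+1$, and this quantity is non-negative. Keeping the elements of $S$ and one copy of each element of $N(S)$ proves the inequality.
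\end{proof}

\section{Sparse triangulations}\label{S.family}

Let $w$ be a word of length $n-4$ in the letters $A$ and $B$. It describes a lattice path that starts at $(1,1)$, where $A$ increases the first coordinate by one and $B$ the second. The diagonals $\{a,-b\}$, where $(a,b)$ ranges over the points of this path, form a triangulation $T(w)$ with exactly two ears. Up to a rotation, every triangulation with two ears arises this way.

Say that $w$ has a \emph{repetition} at position $i$ when its $i$-th and $(i+1)$-th letters coincide. Each repetition corresponds to three consecutive diagonals with a common vertex. If any two repetitions are at least four positions apart, then $T(w)$ is sparse. In particular, the number of sparse triangulations is exponential in $n$.

\subsection{Heavy vertices and guides}

Let $W$ be a sparse triangulation. A vertex $x$ is called \emph{heavy} when $d_W(x)=3$, and \emph{light} otherwise. As $W$ has only two ears, each of its triangles contains a side of the polygon. The three diagonals at a heavy vertex $x$ therefore end at three consecutive vertices. The middle one is incident to no other diagonal, and is called the \emph{partner} of $x$. Distinct heavy vertices have distinct partners. Conversely, a vertex incident to exactly one diagonal of $W$ is a partner, unless it is next to an ear along the polygon.

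From now on, $V$ is viewed as a subset of the circle $\mathbb{R}/n\mathbb{Z}$, and $|x-y|$ denotes the distance along this circle.

\begin{definition}
Let $c$ be a positive integer. A \emph{$c$-guide} of a triangulation $T$ is an orientation-reversing, $3$-Lipschitz involution $\varphi$ of the circle such that $|\varphi(x)-y|\leq c$ whenever $x$ and $y$ are joined by a diagonal of $T$.
\end{definition}

For instance, the reflection $\rho_t(x)=t-x$ is a $1$-guide of $Z_t$.

\begin{proposition}\label{P.guide}
Every sparse triangulation has a $3$-guide.
\end{proposition}
\begin{proof}
It suffices to consider a sparse triangulation of the form $T(w)$. Mark the origin, every third point of the lattice path starting with $(1,1)$, and the point $(a^*,b^*)$ obtained by adding $(1,1)$ to the end of the path. Note that $a^*+b^*=n$. As $w$ does not contain three consecutive equal letters, both coordinates increase by $1$, $2$, or $3$ from one marked point to the next. Joining the marked points by segments gives the graph of an increasing bijection $h:[0,a^*]\to[0,b^*]$ with slopes between $1/3$ and $3$. Let $\varphi$ exchange $a$ and $-h(a)$ for all $a\in[0,a^*]$. Every point of the path lies in the rectangle spanned by two consecutive marked points, so that $\varphi$ is a $3$-guide.
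\end{proof}

\subsection{The triangulation $W_n$}

The following constants are used in the remainder of the article:
$$
L=84\qquad\text{and}\qquad R=L!\,.
$$
Assume that $n\geq10R+4$ and denote $k=\lfloor(n-4)/(10R)\rfloor$. Consider the word
$$
\bigl((ABABA)^k\,(BABAB)^k\bigr)^R,
$$
and extend it by $ABAB\ldots$ into a word $w$ of length $n-4$. The triangulation $W_n$ is defined as $T(w)$. The repetitions of $w$ are at least five positions apart, so $W_n$ is sparse.

A guide of $W_n$ with a translational symmetry will be needed. Denote $P=n/(2R)$ and let $h:\mathbb{R}\to\mathbb{R}$ be the continuous map such that $h(0)=0$ and $h(x+P)=h(x)+P$, whose slope is $2/3$ on $[0,3P/5]$ and $3/2$ on $[3P/5,P]$.

\begin{proposition}\label{P.Wn}
The map $\varphi=-h$ is a $c$-guide of $W_n$, for some $c$ that does not depend on $n$.
\end{proposition}
\begin{proof}
As $n$ is a multiple of $P$, $\varphi$ is well defined on the circle. It exchanges $[0,3P/5]$ with $[-2P/5,0]$, and $[3P/5,P]$ with $[-P,-2P/5]$, with reciprocal slopes on the exchanged intervals. Since $\varphi(x+P)=\varphi(x)-P$, it is an involution. It is also orientation-reversing and $3$-Lipschitz.

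Denote $\lambda=5k/P=10kR/n$, so that $0\leq(1-\lambda)n<10R+4$. The homothety of ratio $\lambda$ sends the graph of $h$ over $[0,n/2]$ to the polygonal line with alternating steps $(3k,2k)$ and $(2k,3k)$. It moves the points of this graph by less than $5R+2$ in each coordinate. After each of its first $2kR$ blocks of five letters, the lattice path of $w$ is on the translate of that line by $(1,1)$, and fewer than $10R$ letters follow these blocks. Hence, every point $(a,b)$ of the path is at a distance from the graph of $h$ bounded in terms of $R$ alone. The same then holds for $|h(a)-b|$ and $|h^{-1}(b)-a|$. As $\varphi(a)=-h(a)$ and $\varphi(-b)=h^{-1}(b)$, the proposition follows.
\end{proof}

\section{A lower bound on $\delta(Z_t,W)$}\label{S.bound}

Throughout this section, $W$ is a sparse triangulation with a $c$-guide $\varphi$, and $t$ is a fixed element of $V$. Denote
$$
\psi_t=\rho_t\circ\varphi\qquad\text{and}\qquad K=7\cdot3^L\cdot101^{L^2}c.
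$$
Informally, $\psi_t$ follows a diagonal of $W$ and then a diagonal of $Z_t$. Its periodic points therefore indicate short cycles in the sphere formed by the two triangulations.

\begin{definition}
A vertex $x$ is \emph{recurrent} if $|\psi_t^q(x)-x|\leq K$ for some $q\in\{1,\ldots,L\}$. The number of recurrent vertices is denoted by $\nu_t$.
\end{definition}

The aim of the section is to prove that only these vertices can prevent $Z_t$ and $W$ from being almost maximally distant.

\begin{theorem}\label{T.bound}
The following inequality holds:
$$
\delta(Z_t,W)\geq2n-7\nu_t-56K-32.
$$
\end{theorem}

The results of Section \ref{S.collapse} are applied with $T=Z_t$ and $T'=W$. The light vertices have degree at most $6$ in $\sigma$, and the heavy ones at most $7$. The ears of $Z_t$ and those of $W$ will simply be called \emph{the ears}, and $x_0$ is chosen among them. Let $X$ be the set of the vertices that are recurrent or within distance $K$ of an ear along the circle. Then,
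\begin{equation}\label{E.X}
|X|\leq\nu_t+4(2K+1).
\end{equation}
Observe that an endpoint $x$ of a diagonal common to $Z_t$ and $W$ satisfies $|\psi_t(x)-x|\leq c+1$, and therefore belongs to $X$. Hence, the edges of $\sigma$ at a vertex outside $X$ lead to pairwise distinct neighbors.

The first lemma turns a blocked set into a small separator.

\begin{lemma}\label{L.small}
If some set that contains $X$ is blocked, then there is a set $S$ of vertices such that $|N(S)|\leq L$, such that $N(S)$ is disjoint from $X$, and such that $S$ contains some but not all of the ears.
\end{lemma}
\begin{proof}
Let $Y$ be a blocked set that contains $X$, and let $S$ be the set provided by Lemma \ref{L.euler}. It contains $x_0$, and $N(S)$ is disjoint from $Y$. Call $H$ the set of the heavy vertices and $H'$ that of their partners. For each vertex $x$, denote
$$
e(x)=\kappa(x)+\mathbf{1}_H(x)-\mathbf{1}_{H'}(x)
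=\bigl(2-d_{Z_t}(x)\bigr)+\bigl(2-d_W(x)+\mathbf{1}_H(x)-\mathbf{1}_{H'}(x)\bigr).
$$
Both terms on the right are non-negative, and they vanish unless $x$ is within distance $1$ of an ear. As $|H|=|H'|$, the values of $e$ sum to $12$.

The partner of a heavy vertex in $S$ belongs to $S\cup N(S)$. As a consequence,
$$
\kappa\bigl(S\cup N(S)\bigr)\geq\sum_{x\in S}e(x)-|H\cap N(S)|.
$$
Calling $\ell$ the number of light vertices in $N(S)$, Lemma \ref{L.euler} therefore yields
\begin{equation}\label{E.light}
\ell+\sum_{x\in S}e(x)\leq12.
\end{equation}

The heavy vertices in $N(S)$ are now counted. Let $x$ be one of them. Since $Y$ is blocked, $u_Y(x)$ is positive, and some face at $x$ has no vertex in $Y$. Start from a neighbor of $x$ in $S$, and turn around $x$ in each direction until a vertex outside $Y$ is met. Because of that face, two distinct vertices are found. Both belong to $N(S)$, as $S$ is a union of components of $Y$. On the other hand, $x$ has at most one heavy neighbor in $\sigma$. Indeed, as $W$ is sparse, such a neighbor is joined to $x$ by a diagonal of $Z_t$, and the vertices $t-x$ and $t+1-x$ cannot both be heavy. Thus, every heavy vertex in $N(S)$ is adjacent to a light vertex in $N(S)$, and
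$$
|N(S)|\leq\ell+6\ell\leq L.
$$

Finally, assume that $S$ contains all the ears. The vertices next to them belong to $Y$, and therefore to $S$. The sum in (\ref{E.light}) is then equal to $12$, so that $\ell=0$ and $N(S)$ is empty. As $\sigma$ is connected, $S$ must be equal to $V$. This is impossible because $Y\neq V$.
\end{proof}

The second lemma shows that such a separator cannot exist. The idea is that $S$ is a union of a few arcs and is almost invariant under both $\varphi$ and $\rho_t$. The ends of its long arcs must then be almost permuted by $\psi_t$.

\begin{lemma}\label{L.switch}
Let $S$ be a set of vertices that contains some but not all of the ears. If $|N(S)|\leq L$, then $N(S)$ is not disjoint from $X$.
\end{lemma}
\begin{proof}
Assume that $N(S)$ is disjoint from $X$. Since $N(S)$ is non-empty, $n$ is greater than $2K$, and none of the short arcs considered below wraps around the circle. Say that two vertices have the same \emph{type} when they are both in $S$ or both outside $S$. Two vertices outside $N(S)$ that are adjacent in $\sigma$ have the same type. In particular, the type is constant along any arc of the polygon that avoids $N(S)$.

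Fewer than $L^2$ distances occur between the elements of $N(S)$. Hence, there is an integer $\mu=101^jc$, with $0\leq j\leq L^2$, such that none of these distances lies in $[\mu,100\mu]$. The set $N(S)$ then splits into clusters of diameter less than $\mu$, at distance more than $100\mu$ from one another. For $z\in N(S)$, the vertices whose distance to $z$ lies in $[\mu,100\mu]$ form two arcs, one on each side of $z$, called its \emph{flanks}. They avoid $N(S)$, so the type is constant on each of them. Call $z$ a \emph{switch} when its two flanks have different types.

The ears are at distance more than $K$ from $N(S)$, and $K\geq100\mu$. They therefore lie in the gaps between the clusters. As they do not all have the same type, some cluster separates two gaps of different types, and its elements are switches.

Let $z$ be a switch and let $\theta$ be either $\varphi$ or $\rho_t$. It is claimed that some switch lies within distance $7\mu$ of $\theta(z)$. Recall that $\theta$ is a $c$-guide of one of the two triangulations. No vertex $u$ in a flank of $z$ is an ear. Hence $u$ is joined by a diagonal of this triangulation to a vertex $\bar u$, and $|\bar u-\theta(u)|\leq c\leq\mu$.

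First consider the two vertices $u$ and $v$ at distance $2\mu$ from $z$. Both $\bar u$ and $\bar v$ are within distance $7\mu$ of $\theta(z)$. Either one of them belongs to $N(S)$, or they inherit the different types of $u$ and $v$, in which case the short arc between them meets $N(S)$. In both cases, some $z'\in N(S)$ satisfies $|z'-\theta(z)|\leq7\mu$.

Now let $u$ and $v$ be the two vertices at distance $30\mu$ from $z$. Since $\theta$ is a $3$-Lipschitz involution, $\theta(u)$ and $\theta(v)$ lie on opposite sides of $\theta(z)$, at distances between $10\mu$ and $90\mu$ from it. Therefore, $\bar u$ and $\bar v$ lie on opposite sides of $z'$, at distances between $2\mu$ and $98\mu$ from it. They belong to the two flanks of $z'$, so they are outside $N(S)$ and have the types of $u$ and $v$. Thus $z'$ is a switch, as claimed.

Apply the claim with $\varphi$ and then with the isometry $\rho_t$. For every switch $z$, this gives a switch within distance $14\mu$ of $\psi_t(z)$. There is therefore a sequence $z_0,z_1,\ldots$ of switches such that $|\psi_t(z_i)-z_{i+1}|\leq14\mu$ for all $i$. As there are at most $L$ switches, $z_{i+q}=z_i$ for some $i$ and some $q\in\{1,\ldots,L\}$. Since $\psi_t$ is $3$-Lipschitz,
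$$
|\psi_t^q(z_i)-z_i|\leq14\mu\,(1+3+\cdots+3^{q-1})\leq7\cdot3^L\mu\leq K.
$$
Hence $z_i$ is recurrent, and it belongs to both $N(S)$ and $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.bound}]
By Lemmas \ref{L.small} and \ref{L.switch}, no set that contains $X$ is blocked. As every vertex lies in at most $7$ faces, Lemma \ref{L.collapse} gives
$$
\delta(Z_t,W)\geq f(X)\geq2n-4-7|X|,
$$
and it remains to use (\ref{E.X}).
\end{proof}

\section{The diameter of the unlabelled flip-graph}\label{S.diam}

For an arbitrary sparse triangulation, $\nu_t$ can be as large as $n$. This happens, for instance, when $W=Z_t$. The triangulation $W_n$ has been designed so that $\nu_t$ remains bounded for all $t$. Its guide is compatible with every rotation of small order, and the slope of this guide is bounded away from $-1$.

In this section, $c$ is the constant of Proposition \ref{P.Wn} when $W_n$ is considered, and it is equal to $3$ in the proof of Theorem \ref{T.mean}. In both cases, $K$ does not depend on $n$.

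\begin{proposition}\label{P.count}
Let $W=W_n$ and let $\varphi$ be the guide from Proposition \ref{P.Wn}. If $P\geq2K$, then $\nu_t\leq8R(6K+1)$ for every $t$.
\end{proposition}
\begin{proof}
Represent $t$ and the vertices by integers in $[0,n)$, and lift $\psi_t$ to the map $x\mapsto t+h(x)$ of the real line. If $x$ is recurrent, then there are integers $p$ and $q$, with $1\leq q\leq L$, such that
$$
|\psi_t^q(x)-x-pn|\leq K.
$$
Since $q$ divides $R$, the number $pn/q=2RpP/q$ is a multiple of $P$, and the translation by $pn/q$ commutes with $\psi_t$. The map $F=\psi_t-pn/q$ therefore satisfies $F^q=\psi_t^q-pn$. As $F$ is increasing, the differences $F^{j+1}(x)-F^j(x)$ all have the same sign. For $0\leq j<q$, they sum to $F^q(x)-x$. It follows that $|F(x)-x|\leq K$. In other words, $t+h(x)-x$ is within distance $K$ of a multiple of $P$.

The interval $[0,n]$ splits into $4R$ intervals on each of which $t+h(x)-x$ is affine, with slope $-1/3$ or $1/2$. On each of them, the values of this function form an interval of length $P/5$, which comes within distance $K$ of at most two multiples of $P$. Each such multiple accounts for at most $6K+1$ integers $x$. The announced bound follows.
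\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
When $n$ is large enough, Theorem \ref{T.bound} and Proposition \ref{P.count} give
$$
\delta(Z_t,W_n)\geq2n-56R(6K+1)-56K-32
$$
for all $t$. The finitely many remaining values of $n$ are covered by increasing $C$, with any triangulation playing the role of $W_n$. Since the symmetries of the polygon permute the zigzags, $\Delta_n\geq2n-C$.

For the upper bound, rotate one of two given triangulations so that they have a common ear. Removing this ear leaves two triangulations of a polygon with $n-1>12$ vertices. By Theorem \ref{T.known}, they are related by at most $2(n-1)-10$ flips.
\end{proof}

For other sparse triangulations, it is the average of $\nu_t$ that is bounded.

\begin{proof}[Proof of Theorem \ref{T.mean}]
Let $\varphi$ be a $3$-guide of $W$, as provided by Proposition \ref{P.guide}. It can be assumed that $n\geq K$. Lift $-\varphi$ to an increasing map $g$ of the real line, so that $g(x+n)=g(x)+n$, and lift $\psi_t$ to $x\mapsto t+g(x)$.

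Fix a vertex $x$ and an integer $q\in\{1,\ldots,L\}$. The quantity $\psi_t^q(x)-x$ increases by at least $1$ when $t$ increases by $1$, and by exactly $qn$ when $t$ increases by $n$. As $t$ ranges from $0$ to $n-1$, it therefore comes within distance $K$ of at most $q+3$ multiples of $n$, and it does so at most $2K+1$ times for each of them. Summing over $q$ and $x$,
$$
\sum_{t\in V}\nu_t\leq L(L+3)(2K+1)\,n.
$$
The result is obtained by averaging the inequality of Theorem \ref{T.bound} over $t$.
\end{proof}

\section{Discussion}\label{S.disc}

\subsection{The additive constant}

Theorem \ref{T.main} does not provide the exact value of $\Delta_n$. It shows that $2n-\Delta_n$ is bounded and at least $12$, but it is not known whether this difference is eventually constant. The constants $C$ and $C'$ are effective and very large, and no attempt has been made to reduce them. Some loss is unavoidable as long as one of the triangulations is a zigzag. Indeed, every diagonal of the polygon belongs to some $Z_t$. Any triangulation thus shares a long diagonal with one of the zigzags, and Theorem \ref{T.known} can be applied on each side of it, which gives a distance of at most $2n-16$ when $n$ is large. An exact result would require a precise analysis of the sphere near such coincidences.

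Both bounds in Theorem \ref{T.main} remain valid if only rotations are allowed. In addition, flips enter the lower bounds only through (\ref{E.chain}). These bounds therefore also apply to the number of tetrahedra in any integral $3$-chain bounded by the corresponding spheres. This number can be smaller than the flip distance in general \cite{Wan}.

\subsection{Larger degrees}

Degrees are required to be at most $7$ in Lemma \ref{L.euler}, so that the copies of the vertices outside $S\cup N(S)$ have non-negative weight. This is why one triangulation is always a zigzag here. If two sparse triangulations both have heavy vertices, some rotation superposes two of them and creates a vertex of degree $8$. An extension of the lemma to such degrees could decide two natural questions. The first is whether a pair at distance exactly $2n-10$ can remain at distance $2n-O(1)$ under every symmetry. The second is whether there are three unlabelled triangulations at pairwise distance $2n-O(1)$.

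\end{document}
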